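\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Furstenberg sets by coverings]{Furstenberg sets with fractal directions: a~proof~by~coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Molter and Rela for generalized Hausdorff measures of Furstenberg sets with a fractal set of directions. These bounds imply $\dim(E)\ge\max\{\alpha+\frac{\beta}{2};\,2\alpha+\beta-1\}$ for $E\in F_{\alpha\beta}$. We introduce an outer measure on the plane that is positive on Furstenberg sets, and bound it from above by two explicit coverings. The proof uses no maximal function, no Frostman lemma and no pigeonholing of scales, and it works under weaker summability conditions than the original one. It also settles a conjecture of Molter and Rela on logarithmic dimension functions.
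\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of a planar set that has large intersections with lines in many directions. Throughout, $\dim$ stands for Hausdorff dimension.

\begin{definition}
Let $\alpha,\beta\in(0,1]$. We write $E\in F_{\alpha\beta}$ if the directions of the lines $\ell$ with $\dim(E\cap\ell)\ge\alpha$ form a set of dimension at least $\beta$.
\end{definition}

When every direction occurs, Wolff \cite{wol99} showed that $\dim(E)$ is at least $\max\{\alpha+\frac12;\,2\alpha\}$. Molter and Rela \cite{mr12} introduced the classes $F_{\alpha\beta}$ and obtained the following extension.

\begin{proposition}\label{pro:dim}
If $E\in F_{\alpha\beta}$, then $\dim(E)\ge\max\left\{\alpha+\frac{\beta}{2};\,2\alpha+\beta-1\right\}$.
\end{proposition}

Lutz and Stull \cite{ls20} later proved the bound $\alpha+\min\{\alpha;\beta\}$. Other proofs and higher dimensional versions of these inequalities are in \cite{her19} and \cite{hsy22}. The sharp bound $\min\{\alpha+\beta;\,\frac{3\alpha+\beta}{2}\}$ is a deep theorem of Ren and Wang \cite{rw23}, building on \cite{os23}. These later results concern dimension only. The main theorems of \cite{mr12} are finer statements about Hausdorff measures, and it is these that we reprove.

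\subsection{Dimension functions}
Let $\mathbb{H}$ be the class of non-decreasing, right continuous functions $h:[0,\infty)\to[0,\infty)$ that vanish exactly at $0$. For $h\in\mathbb{H}$ we denote by $\HH{h}$ the Hausdorff measure and by
\[
\HH{h}_\infty(A)=\inf\Big\{\sum_i h(\diam U_i): A\subset\bigcup_i U_i\Big\}
\]
the Hausdorff content. The content is countably subadditive and has the same null sets as the measure.

\begin{definition}
Let $\h,\g\in\mathbb{H}$. A set $E\subset\R^2$ is an $F_{\h\g}$-set if the directions of the lines $\ell$ with $\HH{\h}(E\cap\ell)>0$ form a set of positive $\HH{\g}$ measure. For $\h(x)=x^\alpha$ and $\g(x)=x^\beta$ we speak of $F^+_{\alpha\beta}$-sets.
\end{definition}

No measurability is assumed, and the class contains the one defined in \cite{mr12} by means of segments. Given a test function $h\in\mathbb{H}$, put
\[
C(\delta)=\int_\delta^1\frac{\g(u)}{u^2}\,du,\qquad \Gamma=\frac{\h^2\,C}{h},\qquad \Delta=\frac{\h\sqrt{\g}}{h}.
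\]
For a doubling function $\h$ and an $F_{\h\g}$-set $E$, Molter and Rela prove the following (Theorems 3.1, 4.3 and 4.6 and Corollary 4.7 in the arXiv version of \cite{mr12}).
\begin{enumerate}
\item[(A)] If $\sum_k\Gamma(2^{-k})^{1/2}<\infty$, then $\HH{h}(E)>0$.
\item[(B)] If $\h(x)\lesssim x^\alpha$ for some $0<\alpha<1$ and $\sum_k\Delta(2^{-k})^{\frac{2\alpha}{2\alpha+1}}<\infty$, then $\HH{h}(E)>0$.
\item[(C)] If $\h(x)=\log^{-\theta}(\frac1x)$ near $0$ and $\g(x)=x^\beta$, with $\theta,\beta>0$, then $\dim(E)\ge\frac\beta2$.
\end{enumerate}
We prove all three without the doubling assumption. The exponent $\frac12$ in (A) improves to $1$, and the exponent $\frac{2\alpha}{2\alpha+1}$ in (B) improves to $2\alpha$.

The proofs in \cite{mr12}, also presented in the survey \cite{rel13}, begin by sorting the directions according to a pigeonholed scale. Statement (A) then rests on Frostman's lemma and on the Kakeya maximal estimate of Mitsis \cite{mit02}. Statements (B) and (C) are proved separately, from an entropy bound and from splitting and counting lemmas of \cite{mr10}. The shortest other route to the bound $\alpha+\frac\beta2$ that we know, in \cite[Section 3]{hsy22}, pigeonholes twice and applies a discrete Frostman lemma both to the family of lines and to the set on each line.

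We do not extract any family of lines or points. Given $N$ sets of diameter $\delta$, we cover their trace on \emph{every} line, at a cost that depends only on the direction of the line. We then add these costs over the scales. For (A), the covering comes from discarding rich lines one at a time, and this replaces the maximal estimate. For (B) and (C), it consists of one segment and a few of the given sets.

Several ingredients are old. The geometric inequality \eqref{eq:geom} is the one behind C\'ordoba's argument \cite{cor77}. Greedy removal is a familiar device in the subject, for instance in Bourgain's bush argument \cite{bou91}. Counting separated pairs is Wolff's idea \cite{wol99}, and the use of hyperdyadic scales for logarithmic functions follows \cite{mr10,mr12}. The weighted integral of Section \ref{sec:prelim} goes back to Federer \cite[2.10.24]{fed69}; see also \cite{how95,eh21}. Lemma \ref{lem:cheb} is an easy case of its known comparison with ordinary coverings. No result of these works is needed below.

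Section \ref{sec:prelim} sets up the outer measure. Statement (A) is proved in Section \ref{sec:kakeya}, and statements (B) and (C) in Section \ref{sec:comb}. Section \ref{sec:log}, which is not needed for these proofs, treats the conjecture from \cite{mr12}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le cB$ for a constant $c$ that does not depend on the scales or on the number of sets involved, and $A\sim B$ if also $B\lesssim A$.

Directions are parametrized by $\T=\R/\mathbb{Z}$: a line at angle $\pi t$ has direction $t$. This does not change the $\HH{\g}$-null sets of directions. Let $|t-t'|\le\frac12$ denote the distance in $\T$. We need a single geometric fact. If $\ell,\ell'$ have directions $t,t'$, and two points $p,q\in\ell$ lie within distance $\delta$ of $\ell'$, then $|p-q|\sin(\pi|t-t'|)\le2\delta$, and so
\begin{equation}\label{eq:geom}
|p-q|\,|t-t'|\le\delta.
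\end{equation}

In the proofs we may assume that
\begin{equation}\label{eq:sub}
\h(Kx)\le K\h(x),\qquad \g(Kx)\le K\g(x)\qquad (K\ge1).
\end{equation}
Indeed, for $\varphi\in\{\h,\g\}$ the function $\varphi^*(x)=x\inf_{0<y\le x}\varphi(y)/y$ is non-decreasing, is at most $\varphi$, and satisfies \eqref{eq:sub}. A subset of a line or of $\T$ of diameter $x$ splits into $O(x/y)$ sets of diameter at most $y\le x$, so $\HH{\varphi}_\infty\lesssim\HH{\varphi^*}_\infty$ there. Hence an $F_{\h\g}$-set is an $F_{\h^*\g^*}$-set. The hypotheses of Theorems \ref{thm:kakeya} and \ref{thm:comb} persist when $\h$ and $\g$ are decreased.

\begin{definition}
For any function $\phi:\T\to[0,\infty]$ let
\[
\|\phi\|=\inf\Big\{\sum_i w_i\,\g(|I_i|):\ \phi\le\sum_i w_i\chi_{I_i}\Big\},
\]
where the infimum is over countable families of arcs $I_i$ of length $0<|I_i|\le1$ and weights $w_i\ge0$. For $X\subset\R^2$ let
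\[
m_X(t)=\sup\big\{\HH{\h}_\infty(X\cap\ell):\ \ell\text{ has direction }t\big\},\qquad \Lambda(X)=\|m_X\|.
\]
\end{definition}

Directly from the definition, $\|\cdot\|$ is monotone, homogeneous and countably subadditive, and $\|1\|\le\g(1)$. Therefore $\Lambda$ is an outer measure, finite on bounded sets.

\begin{lemma}\label{lem:cheb}
For $\eta>0$ we have $\eta\,\HH{\g}_\infty(\{\phi>\eta\})\le3\|\phi\|$. In particular, $\Lambda(E)>0$ for every $F_{\h\g}$-set $E$.
\end{lemma}

\begin{proof}
Every arc is covered by three dyadic arcs that are not longer than it. So it suffices to bound the left side by $\sum_Qw_Q\,\g(|Q|)$ whenever $\phi\le\sum_Qw_Q\chi_Q$, with $Q$ ranging over the half-open dyadic arcs.

Put $S_Q=\sum_{Q'\supset Q}w_{Q'}$, including $Q'=Q$. Along the chain of dyadic arcs containing a point $t$, the numbers $S_Q$ climb from $0$, by steps $w_Q$, to a limit that is at least $\phi(t)$. Thus for each $u\in(0,\eta)$ the arcs with $S_Q-w_Q\le u<S_Q$ cover $\{\phi>\eta\}$. A given $Q$ is used for a set of $u$ of length at most $w_Q$. Integrating in $u$ gives the bound.

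If $E$ is an $F_{\h\g}$-set, then $\{m_E>0\}$ has positive content, and hence so does $\{m_E>1/n\}$ for some $n$.
\end{proof}

By a \emph{scale sequence} we mean a sequence $\frac12\ge\delta_0>\delta_1>\cdots$ tending to $0$. By an \emph{$(N,\delta)$-cluster} we mean a set of diameter at most $1$ covered by $N$ sets of diameter at most $\delta$, which we call its \emph{pieces}.

\begin{lemma}\label{lem:red}
Let $E$ be an $F_{\h\g}$-set with $\HH{h}(E)=0$, and let $\{\delta_k\}$ be a scale sequence. Then there are $(N_k,\delta_{k-1})$-clusters $X_k$, $k\ge1$, such that
\[
\sum_kN_k\,h(\delta_k)\le1\qquad\text{and}\qquad\sum_k\Lambda(X_k)=\infty.
\]
\end{lemma}

\begin{proof}
Since $\Lambda(E)>0$, some $E'\subset E$ of diameter at most $1$ has $\Lambda(E')>0$. For each $n\ge1$, cover $E'$ by sets $U$ with $0<\diam U\le\delta_n$ and $\sum h(\diam U)\le2^{-n}$. Pool all these coverings. Let $N_k$ be the number of sets with diameter in $(\delta_k,\delta_{k-1}]$, and let $X_k$ be the part of $E'$ that they cover. The first inequality is clear. For every $n$ we have $E'\subset\bigcup_{k>n}X_k$, so every tail of $\sum_k\Lambda(X_k)$ is at least $\Lambda(E')$.
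\end{proof}

It remains to bound $\Lambda$ from above on a cluster.

\section{The Kakeya type bound}\label{sec:kakeya}

For $0<\delta\le\frac12$ define
\[
D(\delta)=\int_\delta^1\h\Big(\frac{\delta}{u}\Big)\,\g(u)\,\frac{du}{u}.
\]

\begin{proposition}\label{pro:lines}
If $X$ is an $(N,\delta)$-cluster with $\delta\le\frac12$, then for every $\lambda>0$
\[
\Lambda(X)\lesssim\lambda\,\h(\delta)+\frac{N}{\lambda}\,D(\delta).
\]
\end{proposition}

\begin{proof}
As long as some line meets more than $\lambda$ of the remaining pieces, choose such a line and discard the pieces it meets. The process stops after $n\le N/\lambda$ steps. Let $\ell_1,\dots,\ell_n$ be the chosen lines and $t_1,\dots,t_n$ their directions.

Now let $\ell$ be any line, with direction $t$. It meets at most $\lambda$ surviving pieces. The pieces discarded at step $i$ lie within distance $\delta$ of $\ell_i$. By \eqref{eq:geom}, they cover a part of $X\cap\ell$ of diameter at most $\min\{1;\delta/|t-t_i|\}$. Therefore
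\[
m_X(t)\le\lambda\,\h(\delta)+\sum_{i=1}^n\psi_i(t),\qquad \psi_i(t)=\h\Big(\min\Big\{1;\frac{\delta}{|t-t_i|}\Big\}\Big).
\]
Let $r$ run over the numbers $\delta,2\delta,4\delta,\dots$ not exceeding $\frac12$. Then $\psi_i\le\sum_r\h(\delta/r)\,\chi_{\{|t-t_i|\le2r\}}$, and \eqref{eq:sub} gives
\[
\|\psi_i\|\lesssim\sum_r\h(\delta/r)\,\g(r)\lesssim D(\delta).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:kakeya}
Let $\h,\g,h\in\mathbb{H}$ and let $E$ be an $F_{\h\g}$-set. If some scale sequence satisfies
\begin{equation}\label{eq:kakeya}
\sum_k\frac{\h(\delta_{k-1})\,D(\delta_{k-1})}{h(\delta_k)}<\infty,
\end{equation}
then $\HH{h}(E)>0$. In particular, $\HH{h}(E)>0$ whenever $\sum_k\Gamma(2^{-k})<\infty$.
\end{theorem}

\begin{proof}
Suppose that $\HH{h}(E)=0$ and take the clusters $X_k$ of Lemma \ref{lem:red}. Proposition \ref{pro:lines} with $\lambda=D(\delta_{k-1})/h(\delta_k)$ gives
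\[
\Lambda(X_k)\lesssim\frac{\h(\delta_{k-1})\,D(\delta_{k-1})}{h(\delta_k)}+N_k\,h(\delta_k).
\]
The right side is summable, a contradiction.

For the last claim, \eqref{eq:sub} gives $\h(\delta/u)\le\h(\delta)/u$ for $u\le1$, so $D\le\h C$. With $\delta_k=2^{-k-1}$, the $k$-th term of \eqref{eq:kakeya} is then at most $4\Gamma(\delta_k)$.
\end{proof}

This proves (A). For $\g(x)=x^\beta$ we have $C(\delta)\lesssim\delta^{\beta-1}$ if $\beta<1$, and $C(\delta)=\log\frac1\delta$ if $\beta=1$. We obtain the following.

\begin{corollary}\label{cor:kakeya}
Let $E$ be an $F^+_{\alpha\beta}$-set, and let $h\in\mathbb{H}$ satisfy $h(x)\gtrsim x^{2\alpha+\beta-1}\log^\theta(\frac1x)$ near $0$. Then $\HH{h}(E)>0$, provided that $\theta>1$ when $\beta<1$, and $\theta>2$ when $\beta=1$.
\end{corollary}

\begin{remark}
For $F^+_{\alpha\beta}$-sets, $D(\delta)\le\delta^{\min\{\alpha;\beta\}}\log\frac1\delta$. So \eqref{eq:kakeya} also contains the bound $\dim(E)\ge\alpha+\min\{\alpha;\beta\}$ of \cite{ls20}. Compare the classical proof in the appendix of \cite{hsy22}, which is based on an idea of Guth.
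\end{remark}

\section{The combinatorial bound}\label{sec:comb}

In the previous section, \eqref{eq:geom} expressed that two transversal lines nearly determine a point. Here it expresses that two distant pieces nearly determine a direction.

\begin{proposition}\label{pro:pairs}
If $X$ is an $(N,\delta)$-cluster, then for every $s>0$
\[
\Lambda(X)\lesssim\h(s)+N\,\h(\delta)\sqrt{\g(\delta/s)}.
\]
\end{proposition}

\begin{proof}
We may assume $N\ge1$. Call an ordered pair of pieces $(U,V)$, possibly equal, \emph{wide} if there are $p,q\in U\cup V$ with $|p-q|>s$. A line meeting both $U$ and $V$ passes within distance $\delta$ of $p$ and of $q$. By \eqref{eq:geom}, its direction lies in an arc $I_{UV}$ of length at most $2\delta/s$, centered at the direction of $p-q$. Put
\[
W=\sum_{(U,V)\text{ wide}}\chi_{I_{UV}},\qquad\text{so that}\qquad\|W\|\le2N^2\g(\delta/s).
\]

Let $\ell$ be a line of direction $t$ meeting $n\ge1$ pieces. Among these, choose the piece $U$ that forms a wide pair with the fewest of the $n$ pieces, say with $f$ of them. Then $f^2\le nf\le W(t)$. The other $n-f$ pieces lie in a disc of radius $s$ centered at a point of $U$. So $X\cap\ell$ is covered by $f$ pieces and one segment of length $2s$. Hence, for every $\lambda>0$,
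\[
m_X\le\h(2s)+\h(\delta)\sqrt{W}\le\h(2s)+\h(\delta)\Big(\lambda+\frac{W}{\lambda}\Big).
\]
Apply $\|\cdot\|$ and choose $\lambda=N\sqrt{\g(\delta/s)}$.
\end{proof}

\begin{theorem}\label{thm:comb}
Let $\h,\g,h\in\mathbb{H}$ and let $E$ be an $F_{\h\g}$-set. If there are a scale sequence and numbers $s_k>0$ with
\begin{equation}\label{eq:comb}
\sum_k\h(s_k)<\infty,\qquad \h(\delta_{k-1})\sqrt{\g(\delta_{k-1}/s_k)}\lesssim h(\delta_k)\quad\text{for large }k,
\end{equation}
then $\HH{h}(E)>0$. In particular, $\HH{h}(E)>0$ whenever $\sum_k\h\big(\Delta(2^{-k})^2\big)<\infty$.
\end{theorem}

\begin{proof}
Suppose that $\HH{h}(E)=0$ and take the clusters $X_k$ of Lemma \ref{lem:red}. For large $k$, Proposition \ref{pro:pairs} gives $\Lambda(X_k)\lesssim\h(s_k)+N_k\,h(\delta_k)$. The right side is summable, a contradiction.

For the last claim take $\delta_k=2^{-k-1}$ and $s_k=\Delta(\delta_k)^2$. Then $\sum_k\h(s_k)<\infty$, so $s_k\le1$ for large $k$, and \eqref{eq:sub} gives
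\[
\h(2\delta_k)\sqrt{\g(2\delta_k/s_k)}\lesssim\frac{\h(\delta_k)\sqrt{\g(\delta_k)}}{\Delta(\delta_k)}=h(\delta_k).\qedhere
\]
\end{proof}

If $\h(x)\lesssim x^\alpha$, it is therefore enough that $\sum_k\Delta(2^{-k})^{2\alpha}<\infty$. This proves (B), and gives the following for power functions.

\begin{corollary}\label{cor:comb}
Let $E$ be an $F^+_{\alpha\beta}$-set, and let $h\in\mathbb{H}$ satisfy $h(x)\gtrsim x^{\alpha+\beta/2}\log^\theta(\frac1x)$ near $0$, with $\theta>\frac1{2\alpha}$. Then $\HH{h}(E)>0$.
\end{corollary}

\begin{remark}
A set in $F_{\alpha\beta}$ is an $F^+_{\alpha'\beta'}$-set for all $0<\alpha'<\alpha$ and $0<\beta'<\beta$. Thus Corollaries \ref{cor:kakeya} and \ref{cor:comb} imply Proposition \ref{pro:dim}.
\end{remark}

Statement (C) is Theorem \ref{thm:comb} for another scale sequence.

\begin{corollary}
Let $\theta,\beta>0$, let $\h(x)=\log^{-\theta}(\frac1x)$ near $0$, and let $\g(x)=x^\beta$. Then every $F_{\h\g}$-set $E$ has $\dim(E)\ge\frac\beta2$.
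\end{corollary}

\begin{proof}
For $\e\in(0,1)$ take $\delta_k=2^{-(1+\e)^k}$ and $s_k=\delta_{k-1}^{\e}$. Then $\h(s_k)\sim(1+\e)^{-\theta k}$ is summable, and
\[
\sqrt{\g(\delta_{k-1}/s_k)}=\delta_k^{\sigma},\qquad\text{where }\sigma=\frac\beta2\cdot\frac{1-\e}{1+\e}.
\]
So \eqref{eq:comb} holds with $h(x)=x^\sigma$, and $\dim(E)\ge\sigma$. Let $\e\to0$.
\end{proof}

\section{A remark on the logarithmic case}\label{sec:log}

Let $\omega(x)=1/\log(e/x)$ for $0<x\le1$, with $\omega(0)=0$ and $\omega(x)=1$ for $x>1$. Conjecture 4.8 of \cite{mr12} proposes $\omega^{3/2}$ as a dimension function for $F_{\omega\omega}$-sets, up to a logarithmic gap. This lower bound holds with no gap, and the critical exponent is in fact $2$.

\begin{proposition}
Every $F_{\omega\omega}$-set $E$ satisfies $\HH{\omega^p}(E)>0$ for all $0<p<2$. There is an $F_{\omega\omega}$-set $E$ with $\HH{\omega^p}(E)=0$ for all $p>2$.
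\end{proposition}

\begin{proof}
Writing $n=\log\frac1\delta$, we have
\[
D(\delta)=\int_0^n\frac{dv}{(1+n-v)(1+v)}=\frac{2\log(1+n)}{n+2}.
\]
Take $\delta_k=2^{-2^k}$, so that $\omega(\delta_k)\sim2^{-k}$. For $h=\omega^p$, the $k$-th term of \eqref{eq:kakeya} is $\lesssim k\,2^{(p-2)k}$. Theorem \ref{thm:kakeya} gives the first claim.

For the second we use a Cantor target, like the example credited to Shmerkin in the last section of \cite{mr12}. Start from $[0,\delta_0]$, and at stage $k$ replace each interval by its two end subintervals of length $\delta_k$. Let $A$ be the limit set. A set with diameter in $(\delta_{k+1},\delta_k]$ meets at most three of the $2^k$ intervals of stage $k$. Its mass for the natural measure on $A$ is thus at most $3\cdot2^{-k}\lesssim\omega(\delta_{k+1})$. Hence $\HH{\omega}(A)>0$, and
\[
E=\{(a\cos b,\,a\sin b):a,b\in A\}
\]
is an $F_{\omega\omega}$-set. It is covered by $4^k$ sets of diameter at most $2\delta_k$, and $4^k\omega(2\delta_k)^p\to0$ when $p>2$.
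\end{proof}

The argument does not decide the endpoint $p=2$.

\end{document}
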